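# Polynomial Regret for Incentivized Reinforcement Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** In incentivized reinforcement learning, self-interested agents face the same unknown Markov decision process (MDP), and a platform can only recommend policies to them. Known guarantees are exponential in the size of the MDP. We give a Bayesian incentive-compatible mechanism whose Bayesian regret is $\sqrt T$ times a polynomial in the numbers of states, actions and stages. As in prior work, rewards are independent under the prior and transitions may be arbitrarily correlated. The guarantee holds even when visiting all states provably takes exponential time. It follows from a general boosting theorem: a mechanism that learns with tiny probability $\rho$ can be turned into one with low regret, at a cost polynomial in $\log(1/\rho)$ and with no dependence on the number of arms. We also obtain polynomial regret for combinatorial semi-bandits, and for arbitrary priors given an arbitrarily small expected subsidy.

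**Keywords:** incentivized exploration, reinforcement learning, information design, Bayesian regret, posterior sampling

## 1 Introduction

Many recommendations are plans with several steps, such as a driving route or a course of treatment. The standard model is an episodic MDP with $S$ states, $A$ actions and $H$ stages. Each user executes a policy for one episode, and the platform observes the trajectory. There are $A^{SH}$ policies. Nevertheless, a platform that controls its users can achieve regret $\mathrm{poly}(S,A,H)\sqrt T$ over $T$ episodes.

Users need not comply. Each bears the cost of her own exploration, while its benefit goes to those who come later. The platform's leverage is that it has seen the earlier episodes and she has not. Its recommendations must be *Bayesian incentive-compatible* (BIC): conditional on the recommendation, no other policy looks better.

Simchowitz and Slivkins (2024) introduced this problem. Their mechanism visits all reachable (state, action, stage) triples within a number of episodes exponential in $SAH$, and their regret bounds are corollaries of this guarantee. This left open whether incentivized reinforcement learning (RL) is possible at polynomial cost. More broadly, Sellke and Slivkins (2023) ask how to handle correlated priors and large but tractable learning problems.

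**Our scope.** We settle the question for RL, with Bayesian regret as the objective. Earlier mechanisms for large problems explore everything first and exploit afterwards. That plan cannot give a polynomial bound, because some triples take exponentially many episodes to visit (Theorem 5.2(a)). A mechanism has to explore only what the agents can be persuaded to explore, and the rest must be shown to have little value.

**Our results.** Suppose the mean rewards are independent of one another and of the transitions. Let $r_{\min}$ be their smallest prior mean, and suppose each is at most $T^{-1/2}$ with probability at least $f$. We obtain a BIC mechanism with Bayesian regret

$$\mathrm{poly}\big(S,\,A,\,H,\,1/r_{\min},\,\log(T/f)\big)\cdot\sqrt T$$

(Theorem 5.1). For Beta priors on the rewards, the bound is also polynomial in the Beta parameters. A factor of $\sqrt{\log(1/f)}$ is unavoidable (Theorem 5.2(b)).

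The main tool (Theorem 4.3) applies to any problem that admits the standard confidence-width analysis of posterior sampling. It takes a *warm-up* that finds a good arm with probability $\rho$, which may be exponentially small, and returns a mechanism with low regret.

**Our techniques.** We build on an idea of Li and Slivkins (2022), who study participation in randomized trials. They reduce a dynamic incentive problem to a single-round benchmark, which asks how much exploration can be mixed into a *state-aware* policy, one that sees the true model. A warm-up stage then supplies an approximation of such a policy.

We apply this reduction recursively. The rare runs in which the warm-up succeeds implement a state-aware policy. We pool them with an equal probability mass of uninformed runs, which learn to imitate that policy by posterior sampling. This doubles the informed mass, and we repeat.

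With exponentially many arms, the state-aware policy may have almost no incentive slack, so mixing can destroy its incentive-compatibility. We therefore let the agent re-optimize against the mixture, and we randomize the mixing weight. An envelope argument shows that if re-optimizing loses much value, then the uninformed runs must be gaining information (Lemma 4.1). They can gain only a bounded amount in total.

**Significance.** To our knowledge, this is the first polynomial guarantee for incentivized RL. Incentive-compatibility is exact in every round. The result is information-theoretic: we do not claim computational efficiency, or that the polynomial is optimal.

**Map of the paper.** Section 3 defines the model, Section 4 proves the boosting theorem, and Section 5 treats RL. Standard statistical estimates are in Appendix A.

## 2 Related work

**Incentivized exploration** originates with Kremer et al. (2014) and Che and Hörner (2018). Mansour et al. (2020) hide exploration among exploitation, at a cost that can be exponential in the number of arms. Sellke and Slivkins (2023) obtain polynomial dependence on the number of arms for many independent priors. The idea of growing the exploration probability geometrically comes from their work. Their growth rate is set by a strict incentive margin, which can be exponentially small in RL. Ours needs no margin.

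**Large action sets.** Thompson sampling becomes BIC after enough initial exploration in combinatorial semi-bandits (Hu et al., 2022) and, under suitable conditions, in linear bandits (Sellke, 2023; Kalvit et al., 2024). Kalvit et al. pass a posterior sample through a fixed map. We do something similar with a map that is re-optimized in every round. Initial exploration is the bottleneck in this line of work. It is polynomial for the unit ball (Schiffer and Sellke, 2025) but exponential in general (Sellke, 2023).

Our warm-up for RL borrows two ideas. Making explored triples look bad comes from Simchowitz and Slivkins (2024), who follow Kearns and Singh (2002). Pooling a rare coin with the event that all rewards are zero comes from Sellke and Slivkins (2023) and Sellke (2023). We add a way to tune the number of zeros so that posterior means track a count-based exploration bonus.

**Other economic models.** Frazier et al. (2014) use payments under full disclosure. Ramalingam et al. (2026) and Chakarov et al. (2026) relax the assumptions on agents' priors and information. We keep the standard common-prior model.

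**Statistics and machine learning.** We use the analysis of posterior sampling due to Russo and Van Roy (2014) and Osband et al. (2013). Exploring by maximizing a bonus is standard in reward-free RL (Kaufmann et al., 2021). Lemma 4.1 uses an elementary case of the envelope theorem (Milgrom and Segal, 2002).

## 3 Our model: incentivized exploration with general feedback

### 3.1 Learning model: rounds and outcomes

There are $T\ge4$ rounds and a finite set $\Pi$ of *arms*. In RL, a round is an episode and an arm is a policy. A *model* $\theta$ is drawn once from a known prior $\mathcal P$ on a standard Borel space.

In round $t$, the mechanism recommends an arm $\pi_t$, based on past outcomes and its own randomness. A new agent plays an arm, and the mechanism observes an outcome. Given $\theta$ and the arm, the outcome is drawn from a known distribution, independently of the past. The agent's expected utility from arm $\pi$ is $V_\theta(\pi)\in[0,1]$.

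### 3.2 Statistical model: Bayesian regret

Let $V^*=\mathbb E[\max_\pi V_\theta(\pi)]$. We minimize

$$\mathrm{Reg}(T)=\sum_{t=1}^T\big(V^*-\mathbb E[V_\theta(\pi_t)]\big).$$

### 3.3 Economic model: incentives

Each agent knows the prior, the mechanism and her round. She sees only her own recommendation and assumes that earlier agents followed theirs. A mechanism is *BIC* if

$$\mathbb E\big[(V_\theta(\pi)-V_\theta(\pi'))\,\mathbf 1\{\pi_t=\pi\}\big]\ge0\qquad\text{for all }t,\pi,\pi'.\tag{3.1}$$

Agents follow BIC recommendations.

### 3.4 Preliminaries

**Best responses.** Round $t$ is *BIC on an event $E$* if (3.1) holds with an extra factor $\mathbf 1_E$ inside the expectation. If a round is BIC on every event of a partition, it is BIC.

A *best response* to a message $M$ on $E$ is a function of $M$ that maximizes $\mathbb E[V_\theta(\pi)\mid M,E]$ over $\pi$. By iterated expectation, recommending a best response is BIC on $E$. Ties are broken by a fixed rule throughout.

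**Error budget.** A *learner* is any procedure of the following form, run for at most $T$ rounds without incentive constraints. In round $t$, it draws $\tilde\theta_t$ from the posterior given its observations. It then either passes, or plays an arm $\pi_t$ and observes the outcome. This choice may depend on its past, on $\tilde\theta_t$, and on fresh randomness. Given the learner's past, $\tilde\theta_t$ and $\theta$ are independent and identically distributed.

**Definition 3.1.** A number $D\ge1$ is an *error budget* if every learner satisfies

$$\mathbb E\sum_{t\text{ played}}\big(V_{\tilde\theta_t}(\pi_t)-V_\theta(\pi_t)\big)^2\le D .$$

For every prior, one can take $D=\tilde O(S^2AH^2)$ in RL and $D=\tilde O(d^2)$ in $d$-dimensional linear bandits (Appendix A). The notation $\tilde O$ hides polylogarithmic factors in $T$ and the problem dimensions.

*Thompson sampling* is the learner that always plays an optimal arm for $\tilde\theta_t$. Its regret in round $t$ equals $\mathbb E[V_{\tilde\theta_t}(\pi_t)-V_\theta(\pi_t)]$. By Cauchy–Schwarz, its average regret over $n$ rounds is at most $\sqrt{D/n}$.

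## 4 Boosting a rare warm-up

### 4.1 Benchmark

Consider a single round in which the agent receives a *hint*, an element of $\Pi$. With probability $1-c$, the hint is $X\sim\sigma(\theta)$. Here $\sigma$ is a *state-aware policy*: a map from models to distributions over arms. With probability $c$, the hint is another random arm $Y$, which has an arbitrary joint law with $\theta$. The agent does not know which case occurred.

A *filter* is a map $\varphi:\Pi\to\Pi$ from hints to arms. Define

$$g(\varphi)=\mathbb E[V_\theta(\varphi(X))],\qquad e(\varphi)=g(\varphi)-\mathbb E[V_\theta(\varphi(Y))].$$

The benchmark is the agent's optimal utility,

$$u(c)=\max_\varphi\ \{g(\varphi)-c\,e(\varphi)\}.\tag{4.1}$$

A maximizer $\varphi_c$ is a best response to the hint. Let $W=\mathbb E[V_\theta(X)]$ be the value of $\sigma$.

**Lemma 4.1.** Let $c=U^2/2$ with $U$ uniform on $[0,1]$, and define $\kappa\ge0$ by $\kappa^2=\mathbb E_c[\,c\,e(\varphi_c)^2\,]$. Then

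$$u(c')\ge W-\sqrt2\,\kappa\qquad\text{for every }c'\in[0,\tfrac12].$$

*Proof.* The function $u$ is a maximum of finitely many affine functions. So it is continuous, and its slope is $-e(\varphi_c)$ at all but finitely many $c$. The identity filter gives $u(0)\ge W$. The variable $c$ has density $1/\sqrt{2c}$ on $[0,\frac12]$. Hence

$$W-u(c')\le\int_0^{1/2}|e(\varphi_c)|\,dc=\mathbb E_c\big[\sqrt{2c}\;|e(\varphi_c)|\big]\le\sqrt2\,\kappa.\qquad\square$$

The point is that $\kappa$ measures the error on the arms that the agent is *willing* to play. Errors on arms that she refuses do not enter.

### 4.2 Our mechanism: Main stage

We first state what we need from the warm-up.

**Definition 4.2.** A *$(\rho,\xi,D_0)$-warm-up*, with $\rho>0$, is a family of mechanisms, one for each $n\le T$. It runs for $n$ rounds, and then either fails, or succeeds and outputs an arm $X$. We require

$$\Pr[\text{success}\mid\theta]=\rho\ \text{ for all }\theta,\qquad \mathbb E[V_\theta(X)\mid\text{success}]\ge V^*-\xi-\sqrt{D_0/n}.$$

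The warm-up's own regret is unrestricted.

**Theorem 4.3.** Let $D$ be an error budget, fix a $(\rho,\xi,D_0)$-warm-up, and let $G=\lceil\log_2(T/\rho)\rceil$. The mechanism below satisfies:

(a) $\mathrm{Reg}(T)\le \xi T+1+15\sqrt{(G+1)T}\,\big(\sqrt{D_0}+G\sqrt{2D}\big)$.

(b) If the warm-up is BIC, then the mechanism is BIC.

The mechanism proceeds in *phases* $j=1,2,\dots$ and stops after round $T$. Let $n=2^j$. Phase $j$ has a warm-up stage of $n$ rounds, followed by a main stage of $G$ *generations* of $n$ rounds each.

Each phase ends with a final hint. The *default arm* of the next phase is the best response to this hint. In phase 1, the default arm is the prior-optimal arm. A phase makes no other use of earlier data.

The mechanism is executed only once. When we speak of different "runs", we mean different realizations of this execution, over which the agents average.

**Ranks.** With probability $2^{-G}/\rho\le1/T$, execute the $n$-round warm-up. Otherwise recommend the default arm for $n$ rounds. If the warm-up was executed and succeeded, set the *rank* to $R=0$ and let $X_1$ be its output. Otherwise draw $R\in\{1,\dots,G\}$, choosing $k$ with probability proportional to $2^{k}$. By Definition 4.2, $R$ is jointly independent of $\theta$ and the earlier phases, and

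$$\Pr[R=k]=\Pr[R<k]=2^{k-1-G}\qquad(1\le k\le G).\tag{4.2}$$

**Generation $k$.** A run with $R<k$ is *informed* and holds a hint $X_k$. Let $\sigma_k(\theta)$ be the law of $X_k$ given $\theta$ and $R<k$, and let $W_k$ be the value of this state-aware policy. The map $\sigma_k$ is determined by the prior and the rules specified so far. So any run can sample from $\sigma_k(\theta')$ for a given $\theta'$.

A run with $R=k$ is a *student* and starts with an empty dataset. Round $t=1,\dots,n$ of the generation is as follows.

1. A student draws $\tilde\theta_t$ from the posterior given its dataset, and then draws $Y_t\sim\sigma_k(\tilde\theta_t)$.
2. Form the benchmark (4.1) from $\sigma_k$ and the law of $(\theta,Y_t)$ given $R=k$. Denote its ingredients by $e_t,u_t,\varphi_{t,c},\kappa_t$. They depend on these laws only, and not on the realized data.
3. Draw a fresh $c=U^2/2$.
4. An informed run recommends $\varphi_{t,c}(X_k)$. With probability $c/(1-c)$, a student recommends $\varphi_{t,c}(Y_t)$ and adds the arm and its outcome to its dataset. In these two cases the run is *in the pool*.
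5. Any other run recommends the default arm and discards the outcome.

Let $t^*$ minimize $\kappa_t$. At the end of the generation, set

$$X_{k+1}=\begin{cases}\varphi_{t^*,1/2}(X_k)&\text{if }R<k,\\ \varphi_{t^*,1/2}(Y_{t^*})&\text{if }R=k.\end{cases}$$

After generation $G$, every run holds a hint $X_{G+1}$. This is the final hint of the phase.

**Lemma 4.4.** In every generation, $\sum_{t=1}^n\kappa_t^2\le D$ and $W_{k+1}\ge W_k-\sqrt{2D/n}$.

*Proof.* Condition on $R=k$. Then $\theta\sim\mathcal P$, and the student is a learner that passes whenever it is outside the pool.

The marginal law of $\tilde\theta_t$ is $\mathcal P$. Therefore $(\tilde\theta_t,Y_t)$ has the law that $(\theta,X_k)$ has given $R<k$. For every filter $\varphi$, it follows that

$$e_t(\varphi)=\mathbb E\big[V_{\tilde\theta_t}(\varphi(Y_t))-V_\theta(\varphi(Y_t))\big].$$

The weight $c$ and the coin in step 4 are independent of $(\theta,\tilde\theta_t,Y_t)$. By Jensen's inequality, round $t$ contributes at least

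$$\mathbb E_c\Big[\frac c{1-c}\,e_t(\varphi_{t,c})^2\Big]\ge\kappa_t^2$$

to the sum in Definition 3.1. This proves the first claim, and so $\kappa_{t^*}\le\sqrt{D/n}$.

By (4.2), a run with $R\le k$ is a student with probability $\frac12$. Hence $W_{k+1}=u_t(\frac12)$ for $t=t^*$, and Lemma 4.1 gives the second claim. $\square$

*Proof of Theorem 4.3.* Phase $j$ starts after $(G+1)(2^j-2)$ rounds. So every phase that starts satisfies

$$2^j\le \frac{T}{G+1}+2\le T,\tag{4.3}$$

and Definitions 3.1 and 4.2 apply to it.

*Part (b).* In any round, a run executes the warm-up, uses the default arm, or is in the pool. We check BIC on each of these events.

The warm-up is selected by an independent coin and is BIC by assumption. The default event is jointly independent of $\theta$ and the previous final hint, so the default arm remains a best response on it.

For the pool, fix $c$. By (4.2), students and informed runs enter in the ratio $\frac c{1-c}:1$, independently of $\theta$ and their hints. So, conditional on being in the pool, the pair $(\theta,\text{hint})$ has exactly the law in Section 4.1. Thus $\varphi_{t,c}$ is a best response, and its expected utility is $u_t(c)$. Averaging over $c$ preserves (3.1).

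*Part (a).* Let $\varepsilon_j=2^{-j/2}(\sqrt{D_0}+G\sqrt{2D})$, and note that $\varepsilon_0\ge1$. In phase $j$, Definition 4.2 and Lemma 4.4 give

$$V^*-W_k\le\xi+\delta_k,\qquad\text{where }\ \delta_k=\sqrt{D_0/n}+(k-1)\sqrt{2D/n}.$$

Since $\delta_{G+1}=\varepsilon_j$, the final hint has regret at most $\xi+\varepsilon_j$. A best response to a hint is at least as good as the hint itself. So the default arm of phase $j$ has regret at most $\xi+\varepsilon_{j-1}$.

By Lemma 4.1, the pool's conditional regret in round $t$ of generation $k$ is at most $\xi+\delta_k+\sqrt2\kappa_t$. By Lemma 4.4 and Cauchy–Schwarz,

$$\sum_{t=1}^n(\delta_k+\sqrt2\kappa_t)\le n\delta_k+\sqrt{2nD}\le n\varepsilon_j .$$

Executing the warm-up adds at most $1/T$ per round. So, apart from $\xi+1/T$ per round, phase $j$ contributes at most

$$(G+1)\,2^j(\varepsilon_{j-1}+\varepsilon_j)=(1+\sqrt2)(G+1)\,\varepsilon_0\,2^{j/2}.$$

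All terms are nonnegative, so this also bounds a truncated last phase.

If $T<G+1$, the claim is trivial. Otherwise (4.3) gives $2^J\le3T/(G+1)$ for the last phase $J$. Summing over $j\le J$ gives at most

$$(1+\sqrt2)(2+\sqrt2)\sqrt3\;\varepsilon_0\sqrt{(G+1)T}\le15\,\varepsilon_0\sqrt{(G+1)T}.\qquad\square$$

### 4.3 Our mechanism: Warm-up stage

Two simple warm-ups need no independence assumptions. The first uses payments, which are added to the agent's utility.

**Corollary 4.5.** For every prior with error budget $D$ and every $\beta\in(0,1]$, there is a mechanism with expected total payment at most $\beta$ such that following it is optimal for every agent and

$$\mathrm{Reg}(T)=O\big(\sqrt{DT}\,\log^{3/2}(T/\beta)\big).$$

*Proof.* With probability $\beta$, the warm-up runs Thompson sampling and offers each agent a payment of 1 for complying. It then succeeds and outputs the arm of a uniformly random round. Otherwise it recommends the prior-optimal arm and fails. This is a $(\beta,0,D)$-warm-up.

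Paid agents comply because $V_\theta\in[0,1]$. Every round is BIC on the event that no payment is offered, by the proof of Theorem 4.3(b). Each agent is paid with probability at most $\beta/T$. $\square$

The second mixes exploration into a strictly BIC policy, as in Mansour et al. (2020) and Li and Slivkins (2022). After boosting, the margin enters only through its logarithm.

**Corollary 4.6.** Suppose some BIC mechanism satisfies (3.1) in round $T_0$ with right-hand side $\eta\in(0,1]$, for all $\pi\ne\pi'$. Then there is a BIC mechanism with regret $O\big(\sqrt{T(GT_0+G^3D)}\big)$, where $G=\lceil\log_2(2T/\eta)\rceil$.

*Proof.* Decide success by a hidden coin with bias $\rho=\eta/2$. If $n<2T_0$, recommend and output the prior-optimal arm. Otherwise run the given mechanism for $T_0$ rounds. After that, on failure keep repeating $\pi_{T_0}$. On success run Thompson sampling from scratch and output the arm of a uniformly random one of its rounds. These rounds are BIC because $(1-\rho)\eta-\rho\ge0$. We obtain a BIC $(\eta/2,\,0,\,2\max\{T_0,D\})$-warm-up. $\square$

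In RL, some pairs of policies may be equivalent, and others may be exponentially costly to separate. We therefore need a different warm-up.

## 5 Reinforcement learning

### 5.1 Model: episodic MDPs

A *triple* is $x=(s,a,h)\in[S]\times[A]\times[H]$, and $d=SAH$ is the number of triples. A model is $\theta=(r,p)$. Visiting $x$ yields a reward in $[0,1]$ with mean $r(x)$ and, independently, a next state drawn from $p(x)$. The mechanism rounds each reward to a random bit with the same mean, so we may assume Bernoulli rewards.

Episodes start from a fixed state. An unknown initial distribution can be modeled by an extra stage with one action and a fictitious reward, which the mechanism simulates.

The arms are the policies $\pi:[S]\times[H]\to[A]$. Let $\omega_p^\pi(x)$ be the probability that $\pi$ visits $x$. We normalize values to $[0,1]$:

$$V_\theta(\pi)=\frac1H\sum_x\omega^\pi_p(x)\,r(x).$$

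Following Simchowitz and Slivkins (2024), call the prior *reward-independent* if the variables $r(x)$ and the whole table $p$ are mutually independent. The prior on $p$ is arbitrary. Let

$$r_{\min}=\min_x\mathbb E[r(x)],\qquad f(\zeta)=\min_x\Pr[r(x)\le\zeta].$$

### 5.2 Our results

**Theorem 5.1.** Fix a reward-independent prior with $r_{\min}>0$, and any $\zeta\in(0,1]$ with $f(\zeta)>0$. Let $F=\ln(e/f(\zeta))$. There is a BIC mechanism with

$$\mathrm{Reg}(T)\le\frac{16H\zeta}{r_{\min}}\,T+\tilde O\Big(\Big(d^2F^{3/2}+\frac{dF}{r_{\min}}\Big)\sqrt{SHT}\Big).$$

With $\zeta=T^{-1/2}$, the second term absorbs the first. For example, let each reward have a Beta prior with parameters in $[1,M]$. Then $r_{\min}\ge1/(M+1)$ and $f(\zeta)\ge\zeta^M$, so the regret is $\tilde O(M^2d^2\sqrt{SHT})$.

For a general prior, take $\zeta=\varepsilon r_{\min}/(32H)$. The average regret is then at most $\varepsilon$ once $T$ exceeds a polynomial in $d$, $1/\varepsilon$, $1/r_{\min}$ and $\log(1/f(\zeta))$.

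The next theorem shows that no such bound holds for visiting all triples, and that the dependence on $F$ must be polynomial.

**Theorem 5.2.**

(a) For every $H$, there is a reward-independent prior with $S=A=2$, $r_{\min}\ge0.1$ and $f(0)\ge0.1$ under which some triple is reachable with certainty, yet every BIC mechanism visits it with probability at most $6e^{-H/8}$ in each episode.

(b) For every $T$ and $0<f_0\le10^{-6}/T$, there is a reward-independent prior with $S=H=1$, $A=2$, $r_{\min}\ge1/5$ and $f(0)=f_0$ under which every BIC mechanism has regret $\Omega\big(\min\{T,\sqrt{T\ln(1/f_0)}\}\big)$.

**Remark 5.3.** The proof of Theorem 5.1 also covers combinatorial semi-bandits with $d$ independent atoms and arms of size at most $H$. Atoms play the role of triples, $\omega^\pi(x)=\mathbf 1\{x\in\pi\}$, and $S$ is replaced by 1.

### 5.3 Proof of the positive result (Theorem 5.1)

Let $N_t(x)$ be the number of visits to $x$ before episode $t$, and let $L=\ln(4^SdT^2)$. The following standard estimate is proved in Appendix A.

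**Lemma 5.4.** Fix any prior, learner and round $t$. With probability at least $1-2/T$, all policies $\pi$ satisfy

$$|V_{\tilde\theta_t}(\pi)-V_\theta(\pi)|\le\sum_x\omega^\pi_p(x)\min\big\{1,\sqrt{2L/N_t(x)}\big\}.$$

Moreover, $D=2HdL(2+\ln T)+2$ is an error budget.

It remains to construct a BIC warm-up. Set

$$C=2\max\{L,F\},\qquad\rho=e^{-2dF}/T,\qquad b(i)=\min\big\{1,\ 4\zeta+\sqrt{C/i}\big\},$$

with $b(0)=1$. We will make the agent believe that a triple visited $i$ times has mean reward about $b(i)$. Her best response then seeks out rarely visited triples.

**Tuning the beliefs.** At each visit to $x$, multiply the reward bit by a fresh fair coin. The resulting *thinned bit* is Bernoulli with mean $r(x)/2$. Define

$$z_x(k)=\mathbb E\big[(1-r(x)/2)^k\big],\qquad m_x(k)=\frac{\mathbb E\big[r(x)(1-r(x)/2)^k\big]}{z_x(k)}.$$

These are the probability that $k$ thinned bits are all zero, and the posterior mean of $r(x)$ given that event. Let $k_x(i)$ be the least $k\ge0$ with $m_x(k)\le b(i)$.

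**Claim 5.5.** The number $k_x(i)$ exists, is nondecreasing in $i$, and is at most $i$. For $k=k_x(i)$,

$$\tfrac12r_{\min}\,b(i)\le m_x(k)\le b(i),\qquad z_x(k)\ge e^{-2F}.$$

*Proof.* For every $k$,

$$z_x(k)\ge f(\zeta)(1-\zeta/2)^k\ge e^{1-F-k\zeta}.\tag{5.1}$$

Let $Q$ be the posterior of $r(x)$ after $k\ge1$ zeros. Its KL divergence from the prior is nonnegative, so

$$0\le\mathbb E_Q\big[k\ln(1-r(x)/2)\big]-\ln z_x(k)\le-\tfrac k2\,m_x(k)+F+k\zeta .$$

Thus $m_x(k)\le2\zeta+2F/k$.

Let $K=\lceil F/\zeta\rceil$. If $b(i)=1$, then $k_x(i)=0$. Otherwise $i>C\ge2F$, which gives $m_x(i)\le2\zeta+\sqrt{C/i}\le b(i)$. In that case also $m_x(K)\le4\zeta\le b(i)$. Hence $k_x(i)\le\min\{i,K\}$. Since $K\zeta\le F+1$, (5.1) gives the bound on $z_x$. Monotonicity holds because $b$ is nonincreasing.

It remains to bound $m_x(k)$ from below. If $k=0$, then $m_x(0)\ge r_{\min}$. If $k\ge1$, the last zero reduces the numerator of $m_x$ by a factor of at most 2 and does not increase the denominator. So $m_x(k)\ge m_x(k-1)/2>b(i)/2$. $\square$

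**The warm-up.** Decide success at the outset by a hidden coin with bias $\rho$. Let the *record* $\tau_t$ list the states and actions visited before episode $t$, without rewards. Let $Z_t$ be the event that, for every $x$, the first $k_x(N_t(x))$ thinned bits of $x$ are zero. By Claim 5.5, these bits have been observed, and $Z_{t+1}\subseteq Z_t$. Define the message

$$M_t=\begin{cases}\tau_t&\text{on success or on }Z_t,\\ \bot&\text{otherwise.}\end{cases}$$

In episode $t$, recommend the best response $\pi_t$ to $M_t$. This is BIC by construction.

On success, for each $t\le n$ draw $\tilde\theta_t$ from the posterior given the episodes before $t$, and let $\tilde\pi_t$ be optimal for $\tilde\theta_t$. Output $\tilde\pi_t$ for a uniformly random $t\in[n]$.

**Lemma 5.6.** This is a $(\rho,\xi,D_0)$-warm-up with $\xi=16H\zeta/r_{\min}$ and $D_0=196\,CdH/r_{\min}^2$.

*Proof.* The success probability is $\rho$ under every model. We bound the regret of the output in three steps.

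*Step 1: the likelihood of a message.* For each triple, draw its sequence of next states and its sequence of thinned bits in advance. Given $\theta$, these sequences are independent.

Define the *virtual record* as the one that would arise on success. It is a function of the next-state sequences alone. So the probability that it equals $\tau$ before episode $t$ is a function $\ell_\tau(p)$ of $p$ alone. Write $k(x)=k_x(N_t(x))$, with the counts taken from $\tau$.

We claim that $M_t=\tau$ if and only if both of the following hold:

- the virtual record is $\tau$;
- either the coin shows success, or the first $k(x)$ thinned bits of every $x$ are zero.

If $M_t=\tau$, then all earlier messages were records, since the events $Z_s$ are nested. So the real and virtual records agree, and both conditions hold. Conversely, assume both conditions. Since $k_x$ is nondecreasing, induction on $s\le t$ shows that the two records agree and $M_s\neq\bot$. This proves the claim, and therefore

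$$\Pr[M_t=\tau\mid\theta]=\ell_\tau(p)\Big(\rho+(1-\rho)\prod_x(1-r(x)/2)^{k(x)}\Big).\tag{5.2}$$

*Step 2: the best response.* By (5.2) and reward-independence, $p$ and $r$ are independent given $M_t=\tau$. The law of $p$ is its prior reweighted by $\ell_\tau$; call it $\mathcal P_\tau$. The posterior mean of $r(x)$ is

$$\bar r(x)=\alpha\,m_x(0)+(1-\alpha)\,m_x(k(x)),\qquad \alpha=\frac{\rho}{\rho+(1-\rho)\prod_xz_x(k(x))}.$$

The denominator is at least $\prod_xz_x(k(x))\ge e^{-2dF}$. So $\alpha\le1/T\le b(N_t(x))$, and Claim 5.5 gives

$$\tfrac12r_{\min}\,b(N_t(x))\le\bar r(x)\le2\,b(N_t(x)).$$

The policy $\pi_t$ maximizes $\sum_x\mathbb E_{p\sim\mathcal P_\tau}[\omega_p^\pi(x)]\,\bar r(x)$. Define

$$B_t(\pi)=\sum_x\mathbb E_{p\sim\mathcal P_\tau}[\omega_p^\pi(x)]\;b(N_t(x)).$$

The two-sided bound on $\bar r$ implies

$$\max_\pi B_t(\pi)\le\frac4{r_{\min}}\,B_t(\pi_t).\tag{5.3}$$

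*Step 3: the output.* Condition on success from now on. The policies are then functions of the record. So the likelihood of all observations before episode $t$ is $\ell_{\tau_t}(p)$ times a function of $r$. The posterior of $p$ given these observations is therefore again $\mathcal P_{\tau_t}$.

Given these observations, $\tilde\pi_t$ is independent of $p$. Using Lemma 5.4, the inequality $2L\le C$, and then (5.3),

$$V^*-\mathbb E[V_\theta(\tilde\pi_t)]=\mathbb E\big[V_{\tilde\theta_t}(\tilde\pi_t)-V_\theta(\tilde\pi_t)\big]\le\mathbb E[B_t(\tilde\pi_t)]+\frac2T\le\frac4{r_{\min}}\mathbb E[B_t(\pi_t)]+\frac2T .$$

Now $\mathbb E[B_t(\pi_t)]$ is the expected sum of $b(N_t(x))$ over the triples actually visited in episode $t$. An episode visits at most $H$ triples, each once. Since $b(i)\le4\zeta+\sqrt{2C/(i+1)}$,

$$\sum_{t=1}^n\mathbb E[B_t(\pi_t)]=\mathbb E\sum_x\sum_{i<N_{n+1}(x)}b(i)\le4\zeta Hn+\mathbb E\sum_x2\sqrt{2C\,N_{n+1}(x)}\le4\zeta Hn+2\sqrt{2CdHn}.$$

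Averaging over $t$, the output has regret at most

$$\frac{16H\zeta}{r_{\min}}+\frac{8\sqrt2}{r_{\min}}\sqrt{\frac{CdH}n}+\frac2T\le\xi+\frac{14}{r_{\min}}\sqrt{\frac{CdH}n}.\qquad\square$$

Theorem 5.1 now follows from Theorem 4.3, with $G=O(dF+\log T)$, $D=\tilde O(dSH)$ and $D_0=\tilde O(dSHF/r_{\min}^2)$. $\square$

### 5.4 Lower bounds

*Proof of Theorem 5.2(a).* The argument follows Sellke and Slivkins (2023) and Sellke (2023). Transitions are known: the first action $a\in\{1,2\}$ leads to state $a$, and the state never changes again. This defines two corridors, each including its first triple. The mean rewards are independent bits. Each equals 1 with probability $0.9$ in corridor 1 and with probability $0.1$ elsewhere.

Fix a policy $\pi^\circ$ that takes corridor 1. Let $\Gamma$ be $V_\theta(\pi^\circ)$ minus the best value of a policy that takes corridor 2. Then $\Gamma$ is an average of $H$ independent variables in $[-1,1]$, each with mean at least $0.9-0.19>0.7$. By Hoeffding's inequality, $\Pr[\Gamma\le0.2]\le e^{-H/8}$.

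Let $E$ be the event that $\pi_t$ takes corridor 2. Sum (3.1) over all such policies, with $\pi'=\pi^\circ$. This gives

$$0\ge\mathbb E[\Gamma\,\mathbf 1_E]\ge0.2\Pr[E]-1.2\,e^{-H/8}.$$

So the first triple of corridor 2 is visited with probability at most $6e^{-H/8}$. $\square$

*Proof of Theorem 5.2(b).* There are two Bernoulli arms with independent means $r_1,r_2$. Let $\Delta^2=\min\{1/16,\ \ln(1/f_0)/(32T)\}$. Each mean is 0 with probability $f_0$. If nonzero, $r_1=\frac12$. If nonzero, $r_2$ is $\frac12+\Delta$ with probability $\frac15$ and $\frac12-\Delta$ with probability $\frac45$.

Let $a_t^\pm$ be the probability of recommending arm 2 in round $t$ under the model $(\frac12,\frac12\pm\Delta)$. These two models have prior weights $w$ and $4w$, where $w\ge1/20$. Apply (3.1) to arm 2 against arm 1. All other models contribute at most $f_0$ in total, so

$$4a_t^-\le a_t^++20f_0/\Delta.\tag{5.4}$$

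Let $Q_t=\sum_{s<t}a_s^-$. One sample of arm 2 contributes at most $16\Delta^2$ to the KL divergence from the "$-$" model to the "$+$" model. By the chain rule, the divergence between the histories before round $t$ is at most $16\Delta^2Q_t$. Since $\sum_i(\sqrt{p_i}-\sqrt{q_i})^2\le\mathrm{KL}(p\|q)$, data processing gives $\big(\sqrt{a_t^+}-\sqrt{a_t^-}\big)^2\le16\Delta^2Q_t$. Hence

$$a_t^+\le2a_t^-+32\Delta^2Q_t.\tag{5.5}$$

Put $y_t=16\Delta^2Q_t+10f_0/\Delta$. Inequalities (5.4) and (5.5) give $a_t^-\le y_t$ and $a_t^+\le4y_t$. So $y_{t+1}\le(1+16\Delta^2)y_t$, and for all $t\le T$,

$$a_t^+\le\frac{40f_0}\Delta\,e^{16\Delta^2T}\le\frac{40\sqrt{f_0}}\Delta\le\frac12 .$$

The last step uses $\Delta^2\ge1/(32T)$ and $f_0\le10^{-6}/T$. The "$+$" model alone therefore contributes regret at least $w\Delta T/2\ge\Delta T/40$. $\square$

## 6 Conclusions and open questions

Incentivized RL admits $\sqrt T$ Bayesian regret with polynomial dependence on the size of the MDP, even though exploring the whole MDP may take exponential time. More generally, in any problem with a small error budget, it suffices to learn with exponentially small probability.

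Several questions remain. First, what is the right polynomial? Our bounds place the exponent of $F$ between $1/2$ and $3/2$. Second, can the filters be computed efficiently for natural priors? Third, which priors with correlated rewards admit a warm-up without payments? Fourth, our RL warm-up assumes, as prior work does, that agents do not react to rewards within an episode. Can this assumption be removed?

## Appendix A: Error budgets

**Proof of Lemma 5.4.** A visit to $x$ returns a pair (reward bit, next state) from a distribution $\nu_\theta(x)$ on $2S$ points. Draw these pairs in advance.

By Hoeffding's inequality and a union bound over the $4^S$ subsets, the empirical distribution of the first $i$ pairs is within total variation distance $\sqrt{L/(2i)}$ of $\nu_\theta(x)$, except with probability $4^Se^{-L}=1/(dT^2)$. Take a union bound over $x$ and $i\le T$. With probability at least $1-1/T$, the model $\theta$ fits the data before round $t$ to this accuracy at every visited triple.

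The same holds for $\tilde\theta_t$, which has the same joint law with the data. So with probability at least $1-2/T$, every $x$ satisfies

$$\mathrm{TV}\big(\nu_\theta(x),\nu_{\tilde\theta_t}(x)\big)\le w_t(x):=\min\big\{1,\sqrt{2L/N_t(x)}\big\}.$$

Run $\pi$ in both models, coupling the steps maximally until the first discrepancy. A discrepancy occurs with probability at most $\sum_x\omega_p^\pi(x)w_t(x)$. Normalized returns lie in $[0,1]$, so the first claim follows.

By Cauchy–Schwarz, the square of this bound is at most $H\sum_x\omega_p^\pi(x)w_t(x)^2$. Given $\theta$, the past and the learner's choice, $\omega_p^{\pi_t}(x)$ is the probability that $N_t(x)$ increases by one. Hence the sum in Definition 3.1 is at most

$$Hd\Big(1+\sum_{i=1}^{T-1}\frac{2L}i\Big)+2\le2HdL(2+\ln T)+2.\qquad\square$$

**Linear bandits.** Let the arms and $\theta$ lie in the unit ball of $\mathbb R^d$. Let rewards lie in $[0,1]$ with mean $\langle\theta,\pi\rangle$. Let $\Sigma_t=I+\sum\pi_s\pi_s^\top$, summed over the played rounds $s<t$, and let $\hat\theta_t$ be the ridge estimate. Abbasi-Yadkori et al. (2011, Theorem 2 and Lemma 11) prove two facts:

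- With probability at least $1-1/T$, all $t\le T$ satisfy $\|\theta-\hat\theta_t\|_{\Sigma_t}\le\lambda:=1+\sqrt{d\ln(T+T^2)}$.
- For any sequence of arms, $\sum_{t\text{ played}}\min\{1,\|\pi_t\|^2_{\Sigma_t^{-1}}\}\le2d\ln(1+T)$.

For each $t$, the first fact also applies to $\tilde\theta_t$. So, except with probability $2/T$, the squared error in round $t$ is at most $4\lambda^2\min\{1,\|\pi_t\|^2_{\Sigma_t^{-1}}\}$. Therefore $D=8\lambda^2d\ln(1+T)+2$ is an error budget.
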